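\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{booktabs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand\C{{\mathbb C}}
\newcommand\R{{\mathbb R}}
\newcommand\U{{\rm U}}
\newcommand\SU{{\rm SU}}
\newcommand\SO{{\rm SO}}
\newcommand\Sym{{\rm Sp}}
\newcommand\fra{{\mathfrak a}}
\newcommand\frb{{\mathfrak b}}
\newcommand\frc{{\mathfrak c}}
\newcommand\frg{{\mathfrak g}}
\newcommand\frh{{\mathfrak h}}
\newcommand\frj{{\mathfrak j}}
\newcommand\frk{{\mathfrak k}}
\newcommand\fru{{\mathfrak u}}
\newcommand\fgl{{\mathfrak{gl}}}
\newcommand\fsl{{\mathfrak{sl}}}
\newcommand\fso{{\mathfrak{so}}}
\newcommand\fsp{{\mathfrak{sp}}}
\newcommand\hol{{\mathfrak{hol}}}
\newcommand\cyc{{\mathfrak S}}
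\newcommand{\Hol}{\operatorname{Hol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\begin{abstract}
We prove an analogue of Berger's holonomy theorem for arbitrary Hermitian manifolds, with no hypothesis on the torsion. For all Gauduchon connections except a finite number, bounded in terms of the dimension, an irreducible holonomy group belongs to an explicit list. The list is sharp and has five infinite families which occur neither for K\"ahler metrics nor for connections with parallel torsion. Four of them provide new Bismut holonomy groups on compact manifolds. The exceptions cannot be avoided: every connected Lie subgroup of $\U(n)$ is the Bismut holonomy group of a local pluriclosed metric in complex dimension $n$.
\end{abstract}

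\title[Bismut and Gauduchon holonomy]{Holonomy groups of the Bismut and Gauduchon connections}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\tableofcontents

\section{Introduction}

On a Hermitian manifold $(M,J,g)$ which is not K\"ahler, the Levi-Civita connection does not preserve $J$. Its place is taken by the \textit{Gauduchon connections} $\nabla^t$, $t\in\R$, which preserve both $J$ and $g$ \cite{Ga}. They form the affine line through the Chern connection $\nabla^1$ and the Bismut connection $\nabla^b=\nabla^{-1}$ \cite{Bis}, and their holonomy groups lie in $\U(n)$, where $n=\dim_\C M$. For a K\"ahler metric the line collapses to a point, and Berger's theorem \cite{Be,Si} says that an irreducible restricted holonomy group is $\U(n)$, $\SU(n)$, $\Sym(n/2)$ or the isotropy group of a Hermitian symmetric space. A basic question, closely related to Problem 87 in Yau's list \cite{Y}, is what becomes of this theorem for general Hermitian metrics.

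Trivial holonomy is well understood. Compact Chern flat and Bismut flat manifolds were described in \cite{Bo} and \cite{WYZ}, and a compact manifold on which another Gauduchon connection is flat is K\"ahler \cite{LS}. Beyond the flat case, most results concern particular classes of metrics. Andrada and Villacampa \cite{AV} showed that the Bismut holonomy of a Vaisman manifold lies in $\U(n-1)$, and computed it for Vaisman solvmanifolds, Hopf manifolds and locally conformally K\"ahler (LCK) Oeljeklaus-Toma manifolds. They also found that the Lee form of a compact non-K\"ahler LCK manifold can be $\nabla^t$-parallel only for $t=-1$. Later work deals with parallel vector fields on LCK manifolds \cite{MP}, with homogeneous spaces \cite{La} and with pluriclosed metrics \cite{PR,St}.

The closest result to a Berger list is due to Ni \cite{Ni1,Ni2}. He proved that a Hermitian connection with non-zero \textit{parallel} torsion and irreducible holonomy has as restricted holonomy either a compact simple group in its complexified adjoint representation, or ${\rm G}_2$ on $\C^7$. For the Bismut connection only the former occurs. For arbitrary linear connections some hypothesis is needed, by a theorem of Hano and Ozeki \cite{HO}. However, their construction says nothing about the Gauduchon connections, which are determined by the metric.

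Our goal is to remove every hypothesis on the torsion. We prove that on any Hermitian manifold, for all $t$ with at most $n^2(n^2+3)/2$ exceptions, an irreducible restricted holonomy group of $\nabla^t$ is a group from Berger's K\"ahler list, an adjoint group, or one of
\[ \Sym(m)\U(1),\qquad \SO(n),\qquad \SU(p)\otimes\SU(q),\qquad S^2\SU(m),\qquad \Lambda^2\SU(m). \]
The last three symbols denote the images of the representations on $\C^p\otimes \C^q$, $S^2\C^m$ and $\Lambda^2\C^m$. No compactness, completeness or analyticity is assumed. The list is sharp: each entry is the restricted holonomy of almost all the Gauduchon connections of some complete Hermitian manifold.

We also determine which groups are holonomy groups of the Bismut connection itself. The answer is the opposite one: every connected Lie subgroup of $\U(n)$ occurs, even for pluriclosed metrics. These metrics are only local. On compact manifolds we obtain the irreducible Bismut holonomy groups $\SO(n)$, $\SU(p)\otimes\SU(p)$, $S^2\SU(2k)$ and $\Lambda^2\SU(m)$. We do not classify the Bismut holonomy groups of compact manifolds, and this problem remains open.

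The classification is proved by letting $t$ tend to infinity. The infinitesimal holonomy algebras depend rationally on $t$, and their limit contains the derived algebra of the Lie algebra generated by the Chern torsion. As semisimple subalgebras of $\fru(n)$ are rigid, this information can be carried back to finite $t$. The skew-symmetry of the torsion then leads to Kac's classification of graded Lie superalgebras \cite{Kac}. The idea of studying the Lie algebra generated by the torsion comes from the Riemannian theory of $3$-forms. It was used by Agricola and Friedrich \cite{AF}, who also considered rescalings of the torsion, and it led to the skew-torsion holonomy theorem of \cite{Na,OR}; see also \cite{Re}.

The article is organized in the following way. Section 2 fixes the notation and states the algebraic results that we quote. In Section 3 we show that the torsion gives a lower bound for the holonomy of almost every Gauduchon connection (Theorem \ref{lower}). Section 4 contains the classification (Theorem \ref{main}). In Section 5 we compute the holonomy of complex Lie groups and find the new compact Bismut holonomy groups (Theorem \ref{groups}). Hopf manifolds and Grassmannians are treated in Section 6, where we conclude that the list is sharp (Theorem \ref{sharp}). In Section 7 we construct metrics with prescribed Bismut holonomy (Theorem \ref{all}).

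Manifolds are connected, of complex dimension $n\geq 2$, and metrics are smooth. Irreducibility always refers to the complex representation on $T^{1,0}M$.

\section{Preliminaries on holonomy and prolongations}

\subsection{Gauduchon connections}
Let $(M,J,g)$ be a Hermitian manifold. We write $V$ for $T^{1,0}M$ or for one of its fibres, with the Hermitian product $\langle X,Y\rangle=g(X,\bar Y)$, and we denote adjoints by $*$. Let $D$ be the Chern connection, with curvature $R^c$ and torsion $T\in\Gamma(\Lambda^2V^*\otimes V)$, and put $T_X=T(X,\cdot)$. The metric is K\"ahler if and only if $T=0$. For $X,Y,Z\in V$ the first Bianchi identity reads
\begin{gather}
\cyc\,(D_XT)(Y,Z)=\cyc\,T(X,T(Y,Z)),\label{B1}\\
R^c(X,\bar Z)Y-R^c(Y,\bar Z)X=-(D_{\bar Z}T)(X,Y),\label{B2}
\end{gather}
where $\cyc$ is the cyclic sum. Moreover, $R^c(X,\bar Z)^*=R^c(Z,\bar X)$.

As connections on $V$, the Gauduchon connections are
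\begin{equation}\label{line}
\nabla^t=D+sA,\qquad s=\frac{1-t}{2},\qquad A_X=-T_X,\quad A_{\bar X}=T_X^*.
\end{equation}
The letters $s$ and $t$ will always be related in this way. The curvature of $\nabla^t$ is
\begin{equation}\label{curv}
R^t(v,w)=R^c(v,w)+s\,(d^DA)(v,w)+s^2[A_v,A_w].
\end{equation}

If $R^c=0$ and $DT=0$, then $T$ satisfies the Jacobi identity by \eqref{B1}. A local $D$-parallel unitary frame is holomorphic and has constant brackets, so $M$ is locally a complex Lie group with a left invariant metric and Lie bracket $-T$. Conversely, every such group has $R^c=0$ and $DT=0$. In this case \eqref{curv} becomes
\begin{equation}\label{curv-group}
R^t(X,Y)=s(s-1)[T_X,T_Y],\qquad R^t(X,\bar Y)=-s^2[T_X,T_Y^*].
\end{equation}

We denote by $\Hol_0(\nabla^t)$ the restricted holonomy group, and by $\hol^t_x\subseteq\fru(V)$ its Lie algebra at $x$. By the Ambrose-Singer theorem, these algebras form the smallest $\nabla^t$-parallel subbundle of $\fru(V)$ containing the curvature endomorphisms. In particular, $\Hol_0(\nabla^t)\subseteq\SU(n)$ if and only if $\tr R^t=0$. For a left invariant connection on a Lie group, the holonomy algebra is the smallest subspace which contains the curvature endomorphisms and is stable under commutators with the operators $\nabla_v$; see \cite[Chapter X]{KN}.

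\subsection{Three algebraic results}
An irreducible subalgebra $\frk\subseteq\fsl(V)$ is semisimple. Its derivations are inner, so by Schur's lemma its normalizer in $\fgl(V)$ is $\frk+\C\Id$. The \textit{skew-symmetric prolongation} of a subalgebra $\frg\subseteq\fgl(V)$ is
\[ \frg^{[1]}=\{\tau\in\Lambda^2V^*\otimes V\mid \tau(X,\cdot)\in\frg \text{ for all } X\in V\}. \]
It is the part of degree $1$ of a transitive graded Lie superalgebra having the odd space $V$ in degree $-1$ and $\frg$ in degree $0$. The classification of these superalgebras gives the following statement.

\begin{theorem}[{\cite[Theorem 4]{Kac}; see also \cite{Gal}}]\label{kac}
Let $\frk\subseteq\fsl(V)$ be irreducible, $\dim V\geq2$. Then $(\frk+\C\Id)^{[1]}\neq0$ if and only if $\frk$ is one of:
\begin{enumerate}
\item[(a)] $\fsl(V)$, $\fso(V)$ or $\fsp(V)$;
\item[(b)] $\fsl(p,\C)\oplus\fsl(q,\C)$ acting on $\C^p\otimes\C^q$, $2\leq p\leq q$;
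\item[(c)] $\fsl(m,\C)$ acting on $S^2\C^m$, $m\geq 3$, or on $\Lambda^2\C^m$, $m\geq5$;
\item[(d)] a simple Lie algebra in its adjoint representation.
\end{enumerate}
For these algebras $\frk^{[1]}\neq0$, except for $\fsp(V)$, which includes $\fsl(2,\C)$ on $\C^2$, and for case {\rm (b)} with $p<q$. In case {\rm (d)}, $(\frk+\C\Id)^{[1]}$ is spanned by the Lie bracket.
\end{theorem}

The second result is a form of Cartan's classification of irreducible algebras of infinite type.

\begin{theorem}[\cite{GQS}]\label{cartan}
An irreducible subalgebra of $\fsl(V)$ containing an endomorphism of rank one is $\fsl(V)$ or $\fsp(V)$.
\end{theorem}

\begin{theorem}[\cite{LL}]\label{quasi}
Let $\frg$ be a complex simple Lie algebra of rank at least $2$. If $u,u'\in\fgl(\frg)$ satisfy $[uX,Y]+[X,uY]=u'[X,Y]$ for all $X,Y\in\frg$, then $u\in\ad\frg+\C\Id$.
\end{theorem}

\section{The torsion algebra and Gauduchon holonomy}

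\subsection{The torsion algebra}
The \textit{torsion algebra} at $x\in M$ is the complex Lie subalgebra $\fra=\fra_x$ of $\fgl(V)$ generated by the endomorphisms $T_X$ and $T_X^*$, $X\in V$. It is the complexification of the subalgebra of $\fru(V)$ generated by the $A_v$ with $v$ real. Hence it is reductive, and $[\fra,\fra]$ is semisimple.

\begin{lemma}\label{split}
Let $V=V_1\oplus\dots\oplus V_l$ be an orthogonal decomposition into irreducible $\fra$-modules. Then $T=T_1+\dots+T_l$ with $T_i\in\Lambda^2V_i^*\otimes V_i$, and $\fra=\fra_1\oplus\dots\oplus\fra_l$, where $\fra_i$ acts irreducibly on $V_i$, acts by zero on $V_i^\perp$, and $T_i\in\fra_i^{[1]}$. If $T\neq0$, then $\fra$ is not abelian.
\end{lemma}

\begin{proof}
For $X\in V_i$ and $Y\in V_j$ we have $T(X,Y)=T_XY=-T_YX\in V_i\cap V_j$. This gives the decomposition of $T$. For $X\in V_i$, both $T_X$ and $T_X^*$ preserve $V_i$ and vanish on $V_i^\perp$, and we let $\fra_i$ be the algebra that they generate. If $T_i\neq0$ then $\dim V_i\geq2$, so the irreducible algebra $\fra_i$ is not abelian.
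\end{proof}

We also need the following rigidity property.

\begin{lemma}\label{rigid}
In a continuous family of $d$-dimensional subalgebras of $\fru(n)$, parametrized by a connected space, all the derived algebras are conjugate under $\U(n)$.
\end{lemma}

\begin{proof}
There are finitely many compact semisimple Lie algebras of dimension at most $n^2$, and each has finitely many unitary representations of dimension $n$ up to equivalence. Thus the semisimple subalgebras of $\fru(n)$ form finitely many conjugacy classes, each of them compact. It suffices to prove that the $d$-dimensional subalgebras whose derived algebra lies in a given class form a closed set.

Let $\frj_k\to\frj$ be a convergent sequence of such subalgebras. Each $\frj_k$ is the orthogonal sum of its derived algebra and its centre. Along a subsequence, the derived algebras converge to an algebra $\frc$ in the given class, and the centres converge to a subspace $\mathfrak z$. Then $\frj=\frc\oplus\mathfrak z$ with $\mathfrak z$ central, so $[\frj,\frj]=\frc$.
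\end{proof}

\subsection{A lower bound for the holonomy}
By a \textit{curvature field of order $k\geq2$} we mean a section of $\fru(V)$, depending on the parameter, of the form
\[ f=\nabla^t_{v_k}\cdots\nabla^t_{v_3}\big(R^t(v_2,v_1)\big), \]
where $v_1,\dots,v_k$ are real vector fields. Its values lie in $\hol^t$. By \eqref{line} and \eqref{curv}, $f$ is a polynomial in $s$ of degree at most $k$, and
\begin{equation}\label{leading}
\lim_{s\to\infty}s^{-k}f=[A_{v_k},[\dots,[A_{v_2},A_{v_1}]\dots]].
\end{equation}

Let $r_k(y)$ be the dimension, over the field $\R(s)$, of the span of the values at $y$ of the curvature fields of order at most $k$. The function $r_k$ is lower semicontinuous with values in $\{0,\dots,n^2\}$, so it is locally constant on a dense open set. We call a point $x$ \textit{regular} if $T\neq0$ at $x$ and $r_2,\dots,r_{n^2+2}$ are constant near $x$. The regular points are dense in $\{T\neq0\}$.

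Fix a regular point $x$. By Lemma \ref{split} and \eqref{leading} we have $r_2(x)\geq1$. Hence there is a first $k\leq n^2+1$ with $r_k(x)=r_{k+1}(x)$, and we call this common value $d$. Since $r_2(x)<\dots<r_k(x)$, we can choose curvature fields $f_1,\dots,f_d$ of order at most $k$, independent over $\R(s)$ at $x$, such that $f_i$ has order at most $i+1$. Put
\[ F(y,s)=(f_1\wedge\dots\wedge f_d)(y),\qquad E(x)=\{t\in\R\mid F(x,s)=0\}. \]
The polynomial $F(x,\cdot)$ is non-zero and has degree at most $2+3+\dots+(d+1)$. Therefore
\begin{equation}\label{count}
\#E(x)\leq \frac{n^2(n^2+3)}{2}.
\end{equation}
Let $U$ be a neighbourhood of $x$ on which $T\neq0$, $r_{k+1}=d$, and $F(y,\cdot)$ is a non-zero polynomial. For $y\in U$ and $F(y,s)\neq0$, let $\frj^t_y\subseteq\hol^t_y$ be the span of $f_1(y),\dots,f_d(y)$.

\begin{lemma}\label{subalgebra}
For each $t$, over the open set $\{y\in U\mid F(y,s)\neq0\}$, the spaces $\frj^t_y$ form a $\nabla^t$-parallel bundle of Lie algebras which contains all the curvature fields.
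\end{lemma}

\begin{proof}
As $r_{k+1}=d$ on $U$, every curvature field $f$ of order at most $k+1$ satisfies $f\wedge F=0$ identically in $s$, so it is a section of $\frj^t$. This applies to the curvature endomorphisms and to the fields $\nabla^t_vf_i$. Thus $\frj^t$ is parallel and contains the curvature fields of every order.

The normalizer of $\frj^t$ in $\fru(V)$ is also a parallel subbundle. It contains the curvature endomorphisms, because curvature preserves parallel subbundles. Hence it contains every $f_i$, and $\frj^t$ is closed under brackets.
\end{proof}

\begin{theorem}\label{lower}
Let $x$ be a regular point and $y\in U$. For the values of $t$ with $F(y,s)\neq0$, the algebras $[\frj^t_y,\frj^t_y]$ are conjugate to each other, and their complexifications contain a unitary conjugate of $[\fra_y,\fra_y]$. In particular, $\hol^t_x\otimes\C$ contains a unitary conjugate of $[\fra_x,\fra_x]$ for every $t\notin E(x)$.
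\end{theorem}

\begin{proof}
The Pl\"ucker coordinates of $\frj^t_y$ are polynomials in $t$. Therefore $t\mapsto\frj^t_y$ extends to a continuous map from $\R\cup\{\infty\}$ to the Grassmannian of $d$-planes in $\fru(V)$. By Lemma \ref{subalgebra} and continuity all its values are subalgebras, and by Lemma \ref{rigid} their derived algebras are conjugate.

If $f$ is a curvature field of order $j$, then $s^{-j}f(y)\in\frj^t_y$ for large $s$. By \eqref{leading}, $\frj^\infty_y$ contains all the iterated brackets of length at least two of the endomorphisms $A_v$. These brackets span $[\fra_y,\fra_y]$ over $\C$. Being semisimple, this algebra lies in $[\frj^\infty_y,\frj^\infty_y]\otimes\C$.
\end{proof}

\begin{example}
{\rm On a non-K\"ahler LCK manifold, $T(X,Y)=\alpha(X)Y-\alpha(Y)X$ for a $(1,0)$-form $\alpha\not\equiv0$. Where $\alpha\neq0$, the endomorphisms $\alpha\otimes X$ and their adjoints generate $\fgl(V)$, so $[\fra,\fra]=\fsl(V)$. Hence $\Hol_0(\nabla^t)\supseteq\SU(n)$ for all but finitely many $t$. The reduction to $\U(n-1)$ found in \cite{AV} shows that $t=-1$ is an exception on every Vaisman manifold.}
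\end{example}

\section{Irreducible holonomy groups of Gauduchon connections}

\subsection{Irreducible algebras containing $[\fra,\fra]$}
Theorem \ref{lower} gives no control on the centre of $\fra$, which may be large when $\fra$ is reducible. The next proposition shows that this does not matter. We say that $\frk\subseteq\fsl(V)$ is \textit{of adjoint type} if it is a simple Lie algebra of rank at least $2$ in its adjoint representation. Rank one is covered by $\fso(3,\C)$.

\begin{proposition}\label{algebra}
Suppose that $T\neq0$ at a point, and let $\frk\subseteq\fsl(V)$ be an irreducible subalgebra containing $[\fra,\fra]$. Then $\frk$ appears in Theorem \ref{kac}. If $\frk$ is of adjoint type, then $T$ is a Lie bracket on $V$ and $\fra=\frk=\{T_X\mid X\in V\}$.
\end{proposition}

\begin{proof}
With the notation of Lemma \ref{split}, assume $T_1\neq0$. Let $\pi$ be the orthogonal projection onto $V_1$ and put $\frb=[\fra_1,\fra_1]\subseteq\frk$. By Schur's lemma $\fra_1\subseteq\frb+\C\pi$. So $\frb$ is irreducible on $V_1$, and it appears in Theorem \ref{kac} because $T_1\in\fra_1^{[1]}$. There are three cases.

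\smallskip

(i) $\frb=\fsp(V_1)$. Then $\frk$ contains endomorphisms of rank one, and it is $\fsl(V)$ or $\fsp(V)$ by Theorem \ref{cartan}.

\smallskip

(ii) $\frb^{[1]}\neq0$ on $V_1$. Extending an element of this space by zero on $V_1^\perp$, we get $\frk^{[1]}\neq0$.

\smallskip

(iii) $\frb=\fsl(p,\C)\oplus\fsl(q,\C)$ with $2\leq p<q$. Let $\zeta$ be a primitive $q$-th root of unity. The connected group with Lie algebra $\frb$ contains $h=\zeta\pi+(\Id-\pi)$, so $\Ad h$ preserves $\frk$. As $q\geq3$, the numbers $\zeta,1,\zeta^{-1}$ are distinct, and $\Ad h$ has the same eigenspaces on $\fgl(V)$ as $\ad\pi$. Thus $\pi$ normalizes $\frk$, that is, $\pi\in\frk+\C\Id$. It follows that $\fra_1\subseteq\frk+\C\Id$ and $T_1\in(\frk+\C\Id)^{[1]}$.

\smallskip

This proves the first assertion. Let $\frk$ be of adjoint type. Then (i) does not occur. In (ii) and (iii) we found a non-zero element of $(\frk+\C\Id)^{[1]}$ which vanishes when one argument lies in $V_1^\perp$. It is a multiple of the bracket of a simple Lie algebra, so $V_1=V$. Hence $\fra\subseteq\frk+\C\Id$, and $T$ is itself a non-zero multiple of the bracket. The $T_X$ are then trace-free and span $\frk$, so $\fra=\frk$.
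\end{proof}

\subsection{The adjoint case}
Here the holonomy determines the metric. To see this we expand the holonomy bundle to first order at $t=\infty$.

\begin{proposition}\label{adjoint}
Let $x$ be a regular point and $t_0\notin E(x)$. If the derived algebra of $\hol^{t_0}_x\otimes\C$ is of adjoint type, then $R^c=0$ and $DT=0$ near $x$.
\end{proposition}

\begin{proof}
Shrink $U$ so that $F(\cdot,s_0)$ has no zeros in it. By Theorem \ref{lower} and Proposition \ref{algebra}, at every point of $U$ the torsion is the bracket of a simple Lie algebra of rank at least $2$, and $\fra=\{T_X\}$. In this proof we write $[X,Y]$ for $T(X,Y)$; no brackets of vector fields will appear.

The complexification of $[\frj^{t_0}_y,\frj^{t_0}_y]$ lies between a conjugate of $\fra_y$ and the derived algebra of $\hol^{t_0}_y\otimes\C$. Both have dimension $n$, so it is of adjoint type. By Theorem \ref{lower} the same holds for every $t$ with $F(y,s)\neq0$. For these $t$ the algebra $\frj^t_y$ is irreducible, so its derived algebra consists of the trace-free parts of its elements.

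\medskip

\textsl{Step 1: the first order expansion.} Shrinking $U$ again, choose sections $X_i,Y_i$ of $V$ such that the $[X_i,Y_i]$, $1\leq i\leq n$, form a frame. Put $\varepsilon=1/s$, and let $\frk_\varepsilon$ be the span of the trace-free parts of the $\varepsilon^2R^t(X_i,Y_i)$. By \eqref{curv} these sections are polynomial in $\varepsilon$, and at $\varepsilon=0$ they equal $T_{[X_i,Y_i]}$. So, near $x$ and for small $\varepsilon$, we have a smooth family of bundles of rank $n$ with $\frk_0=\fra$. On the dense set where $\varepsilon\neq0$ and $F\neq0$, we have $\frk_\varepsilon=[\frj^t,\frj^t]\otimes\C$. By continuity, each $\frk_\varepsilon$ is a bundle of Lie algebras, preserved by the operators $\varepsilon D_v+\ad A_v$.

The derivative of $\frk_\varepsilon$ at $\varepsilon=0$ is a $1$-cocycle $\fra\to\fgl(V)/\fra$. By Whitehead's lemma it has the form $a\mapsto[u,a]$. The endomorphism $u$ is unique if we take it orthogonal to $\fra+\C\Id$, and then it is smooth. Thus every smooth family $a_\varepsilon$ of sections of $\frk_\varepsilon$ satisfies $\dot a_0\equiv[u,a_0]$ modulo $\fra$. Apply this to $a_\varepsilon$ and to $\varepsilon D_va_\varepsilon+[A_v,a_\varepsilon]$. Since $A_v\in\fra$, we obtain
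\[ D_va_0\equiv[u,[A_v,a_0]]-[A_v,[u,a_0]]=[[u,A_v],a_0] \pmod{\fra}. \]
So the connection $D-[u,A]$ preserves $\fra$, and therefore the line bundle $\fra^{[1]}=\C T$. Denoting by a dot the action of $\fgl(V)$ on tensors, we conclude that
\begin{equation}\label{DT}
D_vT=[u,A_v]\cdot T+\lambda(v)T
\end{equation}
for some complex $1$-form $\lambda$.

\medskip

\textsl{Step 2: $u=0$ and $\lambda|_V=0$.} Put $c=u\cdot T$, that is,
\[ c(Y,Z)=u[Y,Z]-[uY,Z]-[Y,uZ]. \]
As $A_X=-T_X$ and $T_X\cdot T=0$, equation \eqref{DT} gives $D_XT=T_X\cdot c+\lambda(X)T$ for $X\in V$. Letting $u$ act on the Jacobi identity, we get $\cyc\,[X,c(Y,Z)]=\cyc\,c([X,Y],Z)$. Hence
\[ \cyc\,(T_X\cdot c)(Y,Z)=\cyc\,[X,c(Y,Z)]-2\,\cyc\,c([X,Y],Z)=-\cyc\,c([X,Y],Z). \]
The right-hand side of \eqref{B1} vanishes, so that identity becomes
\begin{equation}\label{cocycle}
\cyc\,c([X,Y],Z)=\cyc\,\lambda(X)[Y,Z].
\end{equation}

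Let $\delta$ be the Chevalley-Eilenberg differential on $\Lambda^\bullet V^*$, and let $\lambda'=\lambda|_V$. Applying $\lambda'$ to \eqref{cocycle} we find $\delta(\lambda'\circ c)=\lambda'\wedge\delta\lambda'$, and therefore $\delta\lambda'\wedge\delta\lambda'=0$. This means that the coadjoint orbit of $\lambda'$ has dimension at most $2$. In a simple Lie algebra the smallest non-zero orbit is that of a highest root vector, and it has dimension at least $4$ when the rank is at least $2$. So $\lambda'=0$.

By \eqref{cocycle}, the components of $c$ are now $\delta$-closed, hence exact by Whitehead's lemma. That is, $c(Y,Z)$ is a linear function of $[Y,Z]$. Theorem \ref{quasi} gives $u\in\fra+\C\Id$, so $u=0$.

\medskip

\textsl{Step 3: the curvature.} We have shown that $D$ preserves $\fra$ and that $DT=\lambda\otimes T$, with $\lambda$ of type $(0,1)$. In particular $R^c$ takes values in $\fra+\C\Id$. Fix $Z\in V$ and write
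\[ R^c(X,\bar Z)+\tfrac12\lambda(\bar Z)T_X=T_{\phi X}+\rho(X)\Id,\qquad \phi\in\fgl(V),\ \rho\in V^*. \]
By \eqref{B2}, the expression $[\phi X,Y]+\rho(X)Y$ is symmetric in $X,Y$. Take $X,Y$ independent in a Cartan subalgebra. The bracket terms lie in the sum of the root spaces, so $\rho(X)Y=\rho(Y)X$. Thus $\rho$ vanishes on every Cartan subalgebra, and $\rho=0$. If $\kappa$ is the Killing form, then $\kappa([\phi X,Y],W)$ is symmetric in $X,Y$ and skew-symmetric in $Y,W$, so it vanishes. Hence
\[ R^c(X,\bar Z)=-\tfrac12\lambda(\bar Z)T_X\qquad\text{for all } X,Z\in V. \]
Choose $Z\neq0$ with $\lambda(\bar Z)=0$. Then $0=R^c(X,\bar Z)^*=-\frac12\lambda(\bar X)T_Z$ for all $X$. Therefore $\lambda=0$, which gives $R^c=0$ and $DT=0$.
\end{proof}

\subsection{The classification}
We are now ready for the main result of the article. In Table \ref{list}, $H_0$ stands for the image of the given representation, and $\U(1)$ is the group of unit scalars. The rows overlap for $\SO(4)=\SU(2)\otimes\SU(2)$.

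\begin{table}[ht]
\begin{tabular}{lll}
\toprule
$H_0$ & $T^{1,0}M$ & Holonomy groups\\
\midrule
$\SU(n)$ & $\C^n$, $n\geq2$ & $H_0$, \ $H_0\U(1)$\\
$\Sym(m)$ & $\C^{2m}$, $m\geq2$ & $H_0$, \ $H_0\U(1)$\\
$\SO(n)$ & $\C^n$, $n\geq3$ & $H_0$, \ $H_0\U(1)$\\
$\SU(p)\otimes\SU(q)$ & $\C^p\otimes\C^q$, $2\leq p\leq q$ & $H_0$, \ $H_0\U(1)$\\
$S^2\SU(m)$ & $S^2\C^m$, $m\geq3$ & $H_0$, \ $H_0\U(1)$\\
$\Lambda^2\SU(m)$ & $\Lambda^2\C^m$, $m\geq5$ & $H_0$, \ $H_0\U(1)$\\
$\Ad K$, $K$ simple of rank $\geq2$ & $\operatorname{Lie}(K)\otimes\C$ & $H_0$\\
${\rm Spin}(10)$ & $\C^{16}$ & $H_0\U(1)$\\
${\rm E}_6$ & $\C^{27}$ & $H_0\U(1)$\\
\bottomrule
\end{tabular}
\medskip
\caption{Irreducible holonomy groups of Gauduchon connections.}\label{list}
\end{table}

\begin{theorem}\label{main}
Let $(M,J,g)$ be a Hermitian manifold of complex dimension $n$. There is a set $E\subset\R$ with at most $n^2(n^2+3)/2$ elements such that, if $t\notin E$ and $\Hol_0(\nabla^t)$ is irreducible, then $\Hol_0(\nabla^t)$ is conjugate in $\U(n)$ to a group in the last column of Table \ref{list}. Moreover:
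\begin{enumerate}
\item[(a)] if this group is $\Ad K$, with $K$ of rank at least $2$, then $M$ is locally the complex Lie group $K^\C$ with a left invariant metric;
\item[(b)] if it is ${\rm Spin}(10)\U(1)$ or ${\rm E}_6\U(1)$, then $M$ is K\"ahler and locally symmetric.
\end{enumerate}
\end{theorem}

\begin{proof}
If $g$ is K\"ahler, take $E=\emptyset$ and apply the theorems of de Rham and Berger. The isotropy groups of the irreducible Hermitian symmetric spaces are the groups $H_0\U(1)$ of the table other than $\Sym(m)\U(1)$.

Suppose that $O=\{T\neq0\}$ is not empty. If $R^c$ or $DT$ is non-zero somewhere in $O$, choose a regular point $x$ where this happens. Otherwise $|T|$ is a positive constant on each component of $O$, so such a component is closed and $O=M$. In this second case $R^c=0$ and $DT=0$ everywhere, and we choose any regular point $x$. Put $E=E(x)$; its size is bounded by \eqref{count}.

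Let $t\notin E$ and suppose that $\hol^t_x$ is irreducible. By Schur's lemma it equals $\frh_0$ or $\frh_0\oplus\fru(1)$, with $\frh_0$ semisimple and irreducible. By Theorem \ref{lower} and Proposition \ref{algebra}, $\frh_0\otimes\C$ appears in Theorem \ref{kac}. So $\frh_0$ belongs to one of the first seven rows of the table, and (b) follows.

If $\frh_0\otimes\C$ is of adjoint type, then $R^c$ and $DT$ vanish at $x$ by Proposition \ref{adjoint}. By the choice of $x$ they vanish on all of $M$. Hence $M$ is locally a complex Lie group with a left invariant metric, and its Lie algebra is $\frh_0\otimes\C$ by Proposition \ref{algebra}. Finally $\tr R^t=0$ by \eqref{curv-group}, so $\hol^t_x=\frh_0$.
\end{proof}

\section{Gauduchon holonomy of complex Lie groups}

Let $V$ be a Hermitian vector space, and let $T\in\Lambda^2V^*\otimes V$ satisfy the Jacobi identity. The simply connected complex Lie group $G$ with Lie algebra $(V,-T)$ has a complete left invariant Hermitian metric with Chern torsion $T$. For these metrics the lower bound of Theorem \ref{lower} is attained, and the Chern connection is the only exception.

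\begin{proposition}\label{hol-group}
On $G$ we have $\hol^t\otimes\C=[\fra,\fra]$ for every $t\neq1$.
\end{proposition}

\begin{proof}
On left invariant fields $\nabla^t_v=sA_v$, with $s\neq0$. Hence $\hol^t\otimes\C$ is the ideal of $\fra$ generated by the curvature endomorphisms. By \eqref{curv-group} it lies in $[\fra,\fra]$ and contains all the $[T_X,T_Y^*]$.

Suppose that it does not contain some simple ideal $\frc$ of $\fra$. Since $\fra$ is the complexification of a subalgebra of $\fru(V)$, the projection $\fra\to\frc$ commutes with taking adjoints. The images $C_X$ of the $T_X$ then satisfy $[C_X,C_Y^*]=0$ for all $X,Y$. In particular $C_Y$ is normal, so it is a polynomial in $C_Y^*$. Thus the generators $C_X$, $C_Y^*$ of $\frc$ all commute, a contradiction.
\end{proof}

We compute $[\fra,\fra]$ for three kinds of brackets. On spaces of matrices we use the Hermitian product $\tr(XY^*)$ and the bracket
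\begin{equation}\label{matrix}
T(X,Y)=X\alpha Y-Y\alpha X,
\end{equation}
where $\alpha$ is a fixed matrix. It satisfies the Jacobi identity because the product $X\alpha Y$ is associative.

\begin{lemma}\label{tensor}
Let $V$ be the space of $q\times p$ matrices, $2\leq p\leq q$, and let $\alpha$ be a $p\times q$ matrix of rank $p$ such that $\alpha^*\alpha$ is not scalar. Then $[\fra,\fra]=\fsl(q,\C)\oplus\fsl(p,\C)$.
\end{lemma}

\begin{proof}
Let $(a,b)\in\fgl(q,\C)\oplus\fgl(p,\C)$ act by $Y\mapsto aY-Yb$. Then $\fra$ is the image of the algebra generated by the pairs $(X\alpha,\alpha X)$ and their adjoints. The matrices $\alpha X$ fill $\fgl(p,\C)$. In a suitable unitary basis the matrices $X\alpha$ include all the elementary matrices $E_{i1}$, which together with their adjoints generate $\fgl(q,\C)$. So the derived algebra projects onto both $\fsl(q,\C)$ and $\fsl(p,\C)$.

It is therefore their sum, unless $p=q$ and it is the graph of an isomorphism. In that case the commutators of the pairs $(X\alpha,\alpha X)$ show that the isomorphism is $a\mapsto\alpha a\alpha^{-1}$, while their adjoints show that it is $a\mapsto(\alpha^*)^{-1}a\alpha^*$. Then $\alpha^*\alpha$ would be scalar.
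\end{proof}

\begin{lemma}\label{square}
We have $\fra=\fsl(m,\C)$, acting by $Y\mapsto aY+Ya^\top$, in each of the following cases:
\begin{enumerate}
\item[(a)] $V=\Lambda^2\C^m$, $m\geq5$, and $\alpha$ is symmetric and invertible with $\alpha^*\alpha$ not scalar;
\item[(b)] $V=S^2\C^m$, $m\geq4$ even, and $\alpha$ is skew-symmetric and invertible with $\alpha^*\alpha$ not scalar;
\item[(c)] $V=S^2\C^m$, $m\geq3$ odd, and $\alpha$ is skew-symmetric with kernel $\C e_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
In all cases $(X\alpha)^\top=-\alpha X$, so $T_X$ is the action of the trace-free matrix $a=X\alpha$.

In (a) and (b) these matrices form the orthogonal or symplectic algebra $\frc$ of the bilinear form $\alpha$. Their adjoints form the algebra of the bilinear form $(\alpha^*)^{-1}$. This form is not proportional to $\alpha$, so the two algebras are different. As $\fsl(m,\C)/\frc$ is an irreducible $\frc$-module, they generate $\fsl(m,\C)$.

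In (c), the choices $X=e_my^\top+ye_m^\top$, $y\in\C^m$, give all the $E_{mj}$ with $j<m$. Together with their adjoints they generate $\fsl(m,\C)$.
\end{proof}

\begin{lemma}\label{orthogonal}
Let $n=3k+r$, with $k\geq1$ and $0\leq r\leq2$. There is a bracket $T$ on $\C^n$, isomorphic to that of $\fsl(2,\C)^k\oplus\C^r$, for which $\fra=\fso(n,\C)$.
\end{lemma}

\begin{proof}
Let $T^0$ be the sum of the cross products on the first $k$ consecutive triples of coordinates. The $T^0_X$ span a block diagonal subalgebra $\frb=\fso(3,\C)^k$ of $\fso(n,\C)$.

The set of $h\in\SO(n,\C)$ such that $\frb$ and $\Ad(h)\frb$ generate $\fso(n,\C)$ is Zariski open. It contains the cyclic shift of the coordinates by two places, because rotations in coordinate planes generate $\fso(n,\C)$ as soon as the corresponding graph on $\{1,\dots,n\}$ is connected. Since $\exp(i\,\fso(n,\R))$ is Zariski dense in $\SO(n,\C)$, the set also contains some $h=\exp(iy)$ with $y$ real.

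Put $\gamma=\exp(-iy/2)$ and $T=\gamma\cdot T^0$. The $T_X$ span $\Ad(\gamma)\frb$ and their adjoints span $\Ad(\bar\gamma)\frb$. As $\gamma^{-1}\bar\gamma=h$, these two algebras generate $\fso(n,\C)$.
\end{proof}

\begin{theorem}\label{groups}
Each of the groups $\SO(n)$, $\SU(p)\otimes\SU(q)$, $S^2\SU(m)$, $\Lambda^2\SU(m)$ and $\Ad K$ in Table \ref{list} is the holonomy group of all the connections $\nabla^t$, $t\neq1$, of a left invariant metric on a complex Lie group. Furthermore,
\[ \SO(n),\qquad \SU(p)\otimes\SU(p),\qquad S^2\SU(2k),\qquad \Lambda^2\SU(m),\qquad \Ad K \]
are obtained as restricted holonomy groups on compact quotients. In particular, they are restricted Bismut holonomy groups of compact Hermitian manifolds.
\end{theorem}

\begin{proof}
For the first four families, combine Proposition \ref{hol-group} with Lemmas \ref{tensor}, \ref{square} and \ref{orthogonal}. For $\Ad K$, take the complexified Lie algebra of $K$ with an $\Ad K$-invariant Hermitian product, so that $T_X^*=-T_{\bar X}$.

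In the five displayed cases the Lie algebras are $\fsl(2,\C)^k\oplus\C^r$, $\fgl(p,\C)$, $\fsp(\C^{2k})$, $\fso(m,\C)$ and $\operatorname{Lie}(K)\otimes\C$. For the matrix brackets an isomorphism is $X\mapsto X\alpha$. Each simply connected group is the product of a semisimple group with finite centre and a vector group, so it has a co-compact lattice $\Gamma$ by \cite{Bor}. The metric descends to $\Gamma\backslash G$.
\end{proof}

\begin{remark}
{\rm The Bismut holonomy $\Ad K$ was already known \cite{PZ,Ni2}. By Ni's theorem, the examples whose holonomy is not an adjoint group have non-parallel Bismut torsion. The representations $\C^p\otimes\C^p$ with $p\geq3$, $S^2\C^{2k}$ with $k\geq2$ and $\Lambda^2\C^m$ with $m\geq5$ are also irreducible over $\R$. Thus we obtain compact Riemannian manifolds carrying a metric connection with skew-symmetric torsion whose holonomy is irreducible and is not a Riemannian holonomy representation.}
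\end{remark}

\section{Gauduchon holonomy of Hopf manifolds and Grassmannians}

\subsection{Holonomy $\Sym(m)\U(1)$ on Hopf manifolds}
Let $m\geq2$. On $\C^{2m}$ consider the standard Hermitian product $(\cdot,\cdot)$ and the holomorphic symplectic form $\Omega=\sum_j dz_{2j-1}\wedge dz_{2j}$. Put
\[ r=|z|^2,\qquad \rho=\partial r=(\cdot,z),\qquad \zeta=\Omega(z,\cdot), \]
and define on $\C^{2m}-\{0\}$
\begin{equation}\label{hopf-metric}
\langle X,Y\rangle=\frac{(X,Y)}{r}+\frac{\rho(X)\overline{\rho(Y)}}{r^2}-\frac{\zeta(X)\overline{\zeta(Y)}}{2r^2}.
\end{equation}
At each point there is a Euclidean unitary basis $e_1=z/\sqrt r,e_2,\dots,e_{2m}$ in which $\Omega$ is standard. Then $\rho=\sqrt r\,e^1$ and $\zeta=\sqrt r\,e^2$, so \eqref{hopf-metric} has matrix
\begin{equation}\label{diagonal}
r^{-1}\operatorname{diag}(2,\tfrac12,1,\dots,1).
\end{equation}
It is therefore a Hermitian metric. It is invariant under dilations, so it descends to the Hopf manifold $(\C^{2m}-\{0\})/\langle z\mapsto2z\rangle\cong S^1\times S^{4m-1}$.

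For $X,Y\in V$ we write $X\odot Y$ for the endomorphism $Z\mapsto\Omega(X,Z)Y+\Omega(Y,Z)X$. These endomorphisms span $\fsp(V)$.

\begin{lemma}\label{hopf-torsion}
The Chern torsion of \eqref{hopf-metric} is given by $T_X=\alpha(X)\Id+\xi\odot X$, where $\alpha=-2\rho/r$ and $\xi=-2e_2/\sqrt r$.
\end{lemma}

\begin{proof}
For constant fields of type $(1,0)$ we have $\langle T(X,Y),Z\rangle=X\langle Y,Z\rangle-Y\langle X,Z\rangle$. Also
\[ Xr=\rho(X),\qquad X\overline{\rho(Z)}=(X,Z),\qquad X\zeta(Y)=\Omega(X,Y), \]
while $X$ annihilates $\rho(Y)$ and $\overline{\zeta(Z)}$. Hence
\begin{align*}
\langle T(X,Y),Z\rangle&=-\frac{2}{r^2}\big(\rho(X)Y-\rho(Y)X,Z\big)
+\frac{(\rho\wedge\zeta)(X,Y)}{r^3}\,\overline{\zeta(Z)}-\frac{\Omega(X,Y)}{r^2}\,\overline{\zeta(Z)}\\
&=\langle\alpha(X)Y-\alpha(Y)X+\Omega(X,Y)\xi,Z\rangle.
\end{align*}
It remains to note that $\Omega(\xi,\cdot)=2e^1/\sqrt r=-\alpha$.
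\end{proof}

\begin{proposition}\label{hopf}
For the metric \eqref{hopf-metric}, $\Hol_0(\nabla^t)=\Sym(m)\U(1)$ for all but finitely many $t$.
\end{proposition}

\begin{proof}
By \eqref{diagonal}, the holomorphic isomorphism $\Omega:V\to V^*$ is at each point a multiple of an isometry. So it is an isometry $V\to V^*\otimes L$ for a suitable metric on the trivial line bundle $L$, and it intertwines the Chern connections. Thus $D$ preserves the line $\C\Omega$. For the same reason $\fsp(V)$ is closed under adjoints. By Lemma \ref{hopf-torsion}, $A$ takes values in $\fsp(V)+\C\Id$. Hence every $\nabla^t$ preserves $\C\Omega$, and its holonomy lies in $\Sym(m)\U(1)$.

The trace-free parts of the $T_X$ fill $e_2\odot V$, and their adjoints fill $e_1\odot V$. Modulo these two subspaces $[e_1\odot X,e_2\odot Y]\equiv X\odot Y$, so $[\fra,\fra]=\fsp(V)$. By Theorem \ref{lower} the holonomy contains $\Sym(m)$ for all but finitely many $t$.

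Finally, the metric has determinant $r^{-2m}$, so $\tr R^c=2m\,\partial\bar\partial\log r\neq0$. As $\tr R^t$ is an affine function of $t$ by \eqref{curv}, it vanishes for at most one $t$.
\end{proof}

This was the last missing entry of the table.

\begin{theorem}\label{sharp}
For each group $H$ in the last column of Table \ref{list} there is a complete Hermitian manifold with $\Hol_0(\nabla^t)=H$ for all but finitely many $t$. The manifold can be chosen compact, except possibly when $H=\SU(p)\otimes\SU(q)$ with $p<q$, or $H=S^2\SU(m)$ with $m$ odd.
\end{theorem}

\begin{proof}
The groups $\SU(n)$ and $\Sym(m)$ occur on compact Calabi-Yau and hyperk\"ahler manifolds \cite{Bea}. The group $\Sym(m)\U(1)$ is given by Proposition \ref{hopf}, and the other groups $H_0\U(1)$ occur on compact Hermitian symmetric spaces. The remaining ones are given by Theorem \ref{groups}.
\end{proof}

\subsection{Non-K\"ahler metrics on Grassmannians}
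A K\"ahler metric with holonomy $\U(p)\otimes\U(q)$, $p,q\geq2$, is locally symmetric. In contrast with Theorem \ref{main}(b), this fails for Hermitian metrics, even on compact simply connected manifolds.

Let $M$ be the Grassmannian of $p$-planes in $\C^{p+q}$, with tautological bundle $S$ and quotient bundle $Q$, so that $V=\Hom(S,Q)$. Take two Hermitian products $h_1,h_2$ on $\C^{p+q}$. We give $S$ the restriction of $h_1$ and $Q$ the quotient metric of $h_2$, and we let $g$ be the induced metric on $M$.

\begin{proposition}
All the Gauduchon connections of $g$ have holonomy contained in $\U(p)\otimes\U(q)$. If $h_2$ is close to $h_1$ and not proportional to it, then the Bismut holonomy is this whole group, and the Hermitian structure is neither K\"ahler nor locally homogeneous.
\end{proposition}

\begin{proof}
The connection $D$ is induced by the Chern connections of $S$ and $Q$, so it preserves the reduction to $\U(p)\otimes\U(q)$.

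Fix a plane $S_0$ and a complement $W$, and use the graphs of the maps $Z\in\Hom(S_0,W)$ as a chart. Let $\pi_i$ be the $h_i$-orthogonal projection onto $S_0$. For $u\in S_0$ and $w\in W$, the sections $u+Zu$ of $S$ and $[w]$ of $Q$ have covariant derivatives $\pi_1Xu$ and $-[X\pi_2w]$ at $Z=0$ in the direction $X$. Thus $D_XY=-X\pi_2Y-Y\pi_1X$ for constant fields, and $T$ has the form \eqref{matrix} with $\alpha=\pi_1-\pi_2:Q\to S$. It follows that $A$ takes values in the Lie algebra of $\U(p)\otimes\U(q)$, which proves the first assertion.

The torsion vanishes at $S_0$ exactly when $\pi_1=\pi_2$, that is, when $S_0$ is invariant under the diagonalizable endomorphism $h_1^{-1}h_2$. If this endomorphism is not scalar, then $T$ vanishes at some points but not at all of them. Finally, for $h_2=h_1$ the metric is the symmetric one, and its curvature endomorphisms at a point span the Lie algebra of $\U(p)\otimes\U(q)$. This persists for $R^{-1}$ when $h_2$ is close to $h_1$.
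\end{proof}

\section{Hermitian manifolds with prescribed Bismut holonomy}

In this last section we show that at $t=-1$ there is no restriction at all on the holonomy. The metrics that we use are the non-abelian T-duals of flat space from the physics literature \cite{OQ}, and their complex structure is analogous to that of the Kazama-Suzuki coset models \cite{KS}. We verify all the required properties directly.

Let $H\subseteq\U(n)$ be a connected Lie subgroup, not necessarily closed, and give its Lie algebra $\frh$ an invariant inner product. Let $W$ be $\C^n$, regarded as a Euclidean space with complex structure $J$. In this section $\langle\cdot,\cdot\rangle$ denotes the real inner products of $W$ and $\frh$. Define $\mu:\Lambda^2W\to\frh$ by
\[ \langle\mu(x,y),a\rangle=\langle ax,y\rangle,\qquad a\in\frh. \]
This map is equivariant and satisfies $\mu(Jx,Jy)=\mu(x,y)$. It is surjective because $\frh$ acts faithfully.

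The group $H$ acts on $N=W\times\frh$. At a point $(v,\lambda)$, the vector field generated by $a\in\frh$ is $a^\#=(av,[a,\lambda])$. Consider the equivariant $\frh$-valued $1$-forms $\beta_\pm$, and the endomorphisms $K_\pm$ of $\frh$, given by
\[ \beta_\pm=d\lambda\pm\tfrac12\mu(v,dv),\qquad K_\pm a=\beta_\pm(a^\#)=[a,\lambda]\pm\tfrac12\mu(v,av). \]
Directly from the definitions,
\begin{equation}\label{K}
d\beta_\pm(\xi,\xi')=\pm\mu(dv(\xi),dv(\xi')),\qquad \langle K_+a,b\rangle=-\langle a,K_-b\rangle,
\end{equation}
and $dv$ maps each of the spaces $\ker\beta_\pm$ isomorphically onto $W$.

\begin{lemma}
There is a point of $N$ at which $K_+$ and $K_-$ are invertible.
\end{lemma}

\begin{proof}
Take $\lambda$ regular in the compact Lie algebra $\frh$, so that its centralizer $\mathfrak t$ is abelian. Take $v$ with a non-zero component in each weight space of $\mathfrak t$. If $K_+a=0$, then $0=\langle K_+a,a\rangle=\frac12|av|^2$, and so $[a,\lambda]=0$ as well. Thus $a\in\mathfrak t$ annihilates $v$, and $a=0$. By \eqref{K}, $K_-$ is also invertible.
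\end{proof}

At such a point the map $a\mapsto a^\#$ is injective. Let $M\subset N$ be a small ball of real dimension $2n$ through it, transverse to the orbits, along which $K_\pm$ are invertible. The action gives an equivariant local diffeomorphism $P=H\times M\to N$, and we pull everything back to $P$. Then
\[ \omega_\pm=K_\pm^{-1}\beta_\pm \]
are connection forms on the left principal bundle $P\to M$, with horizontal spaces $\ker\beta_\pm$. The covariant derivative of an equivariant function $f:P\to W$ is $df-\omega_\pm f$.

The $W$-valued form
\[ \theta=dv-\omega_+v \]
is equivariant, vanishes on the fibres, and coincides with $dv$ on $\ker\beta_+$. So it identifies $TM$ with the bundle associated with $W$. This makes $P$ an $H$-structure on $M$, and defines an almost Hermitian structure $(J,g)$. The forms $\omega_\pm$ define connections $\nabla^{(\pm)}$ on $TM$ which preserve it.

\begin{proposition}\label{bismut}
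The structure $J$ is integrable, $\nabla^{(-)}$ is the Bismut connection of $(J,g)$, and its torsion $3$-form is closed.
\end{proposition}

\begin{proof}
We compute on $\ker\beta_+$, which we identify with $W$. Put $S_z=K_-^{-1}\mu(v,z)\in\frh$. By \eqref{K}, the torsion of $\nabla^{(+)}$ is
\[ T^+(x,y)=d\theta(x,y)=-d\omega_+(x,y)v=-\big(K_+^{-1}\mu(x,y)\big)v. \]
It satisfies $T^+(Jx,Jy)=T^+(x,y)$. As $\nabla^{(+)}J=0$, the Nijenhuis tensor of $J$ is, up to sign,
\[ T^+(x,y)-T^+(Jx,Jy)+JT^+(Jx,y)+JT^+(x,Jy)=0. \]
So $J$ is integrable. Using \eqref{K} again,
\begin{equation}\label{Tplus}
\langle T^+(x,y),z\rangle=-\langle K_+^{-1}\mu(x,y),\mu(v,z)\rangle=\langle\mu(x,y),S_z\rangle=\langle S_zx,y\rangle.
\end{equation}

On $\ker\beta_+$ we have $\beta_-(z)=-\mu(v,z)$, so $\omega_-(z)=-S_z$ and $\nabla^{(-)}=\nabla^{(+)}+S$. The torsion of $\nabla^{(-)}$ is $T^-(x,y)=T^+(x,y)+S_xy-S_yx$, and therefore
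\[ \langle T^-(x,y),z\rangle=\langle S_zx,y\rangle+\langle S_xy,z\rangle+\langle S_yz,x\rangle. \]
This is a $3$-form $c$. The Bismut connection is the only Hermitian connection with this property, so it equals $\nabla^{(-)}$.

Consider the $H$-invariant $2$-form $B=\langle\omega_+\wedge\beta_-\rangle$ on $P$. For $a\in\frh$,
\[ \iota_{a^\#}B=\langle a,\beta_-\rangle-\langle\omega_+,K_-a\rangle=\langle a,\beta_-+\beta_+\rangle=2\,d\langle a,\lambda\rangle. \]
By Cartan's formula $\iota_{a^\#}dB=0$, so $dB$ descends to $M$. On $\ker\beta_+$ we have
\[ dB(x,y,z)=\cyc\,\langle d\omega_+(x,y),\beta_-(z)\rangle=-\cyc\,\langle K_+^{-1}\mu(x,y),\mu(v,z)\rangle, \]
which is $c(x,y,z)$ by \eqref{Tplus}. Hence $dc=0$.
\end{proof}

\begin{theorem}\label{all}
Every connected Lie subgroup $H$ of $\U(n)$, with its given representation on $\C^n$, is the holonomy group of the Bismut connection of a pluriclosed Hermitian manifold of complex dimension $n$.
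\end{theorem}

\begin{proof}
Take the manifold $(M,J,g)$ above. It is pluriclosed, since this condition is equivalent to $dc=0$. By Proposition \ref{bismut} its Bismut connection is defined on $P$, so the holonomy group lies in $H$. By \eqref{K}, the curvature form of $\omega_-$ is given on $\ker\beta_-\cong W$ by $d\omega_-(x,y)=-K_-^{-1}\mu(x,y)$. Its values span $\frh$, because $\mu$ is surjective. By the Ambrose-Singer theorem the holonomy algebra is $\frh$, and so the holonomy group is $H$.
\end{proof}

\begin{remark}
{\rm (i) The Chern connection is also exceptional, for an elementary reason. On a complex torus take the metric with matrix $\exp(i\sum_jf_ja_j)$, where the $a_j$ form a basis of $\frh$ and the $f_j$ are non-zero real functions supported in disjoint small balls. Its Chern connection form is $i\sum_j\partial f_j\,a_j$, and its holonomy group is $H$.

\smallskip

(ii) Theorem \ref{main} bounds the number of exceptional parameters, but the set $E$ depends on the manifold. We do not know whether an irreducible group outside Table \ref{list} can occur for some $t\neq\pm1$. Nor do we know whether such a group can be the restricted Bismut holonomy of a compact manifold.}
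\end{remark}

\end{document}
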